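\documentclass{elsart}
\usepackage{amsmath,amssymb}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\avg}[1]{\langle #1\rangle}

\begin{document}

\begin{frontmatter}
\title{Sonoluminescence in a Magnetic Field: Bounds on the Threshold
Shift and Coupling to the Resonator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A field of 20 T is reported to raise the forcing pressures needed for
sonoluminescence by about 1 atm. This has been attributed to a hidden
sensitivity of the bubble, and to Lorentz forces on water dipoles. We
derive the Rayleigh--Plesset equation in a field and prove that its
expanding solutions keep their order. It follows that the field
directly lowers the drive needed for a given expansion by less than
0.02 atm, and cannot raise it by more than $10^{-5}$ atm. We also
obtain closed-form bounds that hold however sensitive the collapse may
be. They put the onset for a typical bubble below 1.36 atm if its
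afterbounces have died out, and below 1.60 atm in any state of motion.
Within spherical bubble dynamics, this excludes both explanations.
Finally we exhibit a coupling with the reported sign, field dependence
and order of magnitude: eddy currents in metal on the resonator. It can
account for the observations if the pressure was inferred from the
electrical drive.
\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Young, Schmiedel and Kang~\cite{young} found that a strong magnetic
field extinguishes a sonoluminescing bubble, and that stronger forcing
restores the light. The lower and upper limits of the forcing amplitude
both rise roughly as $B^2$, by about 1 atm at 20 T~\cite{young,dwy}.
Without a field, stable emission requires 1.2--1.5 atm~\cite{hlb}. The
onset at 20 T thus appears to lie near 2.2 atm.

The zero-field cycle is well understood~\cite{review}. While the sound
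puts the liquid under tension, the bubble grows from a few microns to
some tens of microns. This stage is slow and nearly isothermal, and it
fixes the energy available to the collapse. The bubble then implodes,
emits its flash, and settles through a series of afterbounces. Over
many cycles, diffusion adjusts the amount of gas it holds.

Chou and Blackman~\cite{chou} studied how a field acts on the ionized
core. DiDonna, Witten and Young~\cite{dwy} estimated the energies of a
series of couplings at 10 T and found none above one percent of the
collapse energy. They inferred that the field must act through a
parameter to which the bubble is very sensitive, perhaps the gas
concentration, but their energy comparisons could not test this idea.
Yasui~\cite{yasui} later proposed that Lorentz forces on the dipoles of
moving water molecules act like an increase of ambient pressure, one
that grows with the amount of liquid. As far as we know, neither
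explanation has been ruled out.

In this paper we bound the thresholds themselves. We first work outward
through the interior, the surface and the bulk fluid to obtain the
equation of motion in a field. We then prove an ordering property of
that equation. It gives the sign and size of the direct shift,
Eq.~(\ref{eq:shift}), and limits that no sensitivity of the collapse
can evade, Eqs.~(\ref{eq:boundA}), (\ref{eq:boundB}) and
(\ref{eq:diff}). Earlier formulas for the maximum
radius~\cite{apfel,hbgl,louisnard} are approximations and cannot serve
this purpose. Last we continue outward to the resonator, where we find
a coupling of order unity.

Our model is the usual one, a spherical bubble in a Newtonian liquid.
The liquid near the bubble is treated as incompressible, since the Mach
number of the expansion is below 0.01. The bounds of
Section~\ref{sec:thresholds} are exact consequences of the resulting
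equation. We use SI units, with density $\rho=10^3$ kg/m$^3$, viscosity
$\eta=10^{-3}$ Pa\,s, surface tension $S=0.073$ N/m, sound speed
$c=1480$ m/s, ambient pressure $P_0=1$ atm and frequency
$\omega/2\pi=26.5$ kHz. Numbers refer to $B=20$ T, with the bubble at
the maximum of the field. Our typical bubble has rest radius
$R_0=4.5\ \mu$m. Following~\cite{dwy}, we measure the collapse by the
maximum radius and take $30\ \mu$m to represent a luminescing bubble.
By its onset we mean the drive needed to reach that radius.

\section{Bubble Interior}
\label{sec:interior}

During the expansion the bubble holds $N$ molecules of dilute neutral
gas at the temperature $T$ of the liquid. In a uniform field the
partition function of a molecule is the volume times a function of $T$
and $B$. The gas pressure is therefore independent of the field:
\begin{equation}
p_g=\frac{G}{R^3},\qquad
G=\frac{3Nk_BT}{4\pi}=\Bigl(P_0+\frac{2S}{R_0}\Bigr)R_0^3 .
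\label{eq:gas}
\end{equation}

The plasma formed in the collapse is much harder to
describe~\cite{dwy,chou}, and we shall not need a model of it. For a
spherical bubble, the collapse affects the next expansion only through
the gas content, radius and wall velocity that it leaves behind. In
Section~\ref{sec:ceiling} we leave all three free. There we need only
$p_g\ge G/R^3$, which also allows for heating, water vapor and excluded
volume.

\section{Bubble Surface}

\subsection{Diamagnetism as a Change of Ambient Pressure}
\label{sec:dia}

Water has susceptibility $\chi=-9.05\times10^{-6}$. To first order in
$\chi$ it feels a force density $\nabla(\chi B^2/2\mu_0)$, and the
stress conditions at its surfaces keep their zero-field
form~\cite{rosensweig}. The neglected surface stress is of order
$\chi^2B^2/2\mu_0\approx0.01$ Pa.

Let $B_b$ be the field at the bubble and $B_s$ the field at the free
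surface, where the pressure is $P_0$. Define
\begin{equation}
p^*=p-\frac{\chi\,(B^2-B_b^2)}{2\mu_0}.
\end{equation}
In terms of $p^*$ the magnetic force disappears from the Navier--Stokes
equation. On the bubble $p^*=p$, while on the free surface
$p^*=P_0-\Pi$, with
\begin{equation}
\Pi=\frac{|\chi|\,(B_b^2-B_s^2)}{2\mu_0},\qquad
0\le\Pi\le1.44\ \textrm{kPa}=0.0142\ \textrm{atm}.
\label{eq:Pi}
\end{equation}
This is the pressure that depresses a water surface inside a
magnet~\cite{ueno}. The estimate in~\cite{dwy} corresponds to $B_s=0$.
If the whole flask is in a uniform field, $\Pi$ vanishes.

The substitution holds for any shape and motion of the bubble. Thus
diamagnetism moves every threshold, including those set by shape
instability, just as a fall of at most 14 mbar in the barometer would.
If this could double the thresholds, ordinary changes of weather would
do so too. Moreover, lowering the ambient pressure at fixed drive is
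known to brighten the bubble~\cite{kondic,dan}, whereas the field
extinguishes it.

\subsection{Dissolved Gas}
\label{sec:gas}

The field can also alter Henry's constant, through the chemical
potential of the gas. For argon the molar susceptibility is about
$-2.4\times10^{-10}$ m$^3$/mol, so the magnetic energy of an atom is
about $2\times10^{-5}k_BT$. The work of the pressure $\Pi$ on the
partial volume of a dissolved atom, 32 cm$^3$/mol, is of the same size.
The partial pressure $p_d$ in equilibrium with the dissolved argon
therefore changes by a few parts in $10^5$. To this accuracy, the
solubility effect suggested in~\cite{dwy} is already contained in the
replacement $P_0\to P_0-\Pi$.

\section{Bulk Fluid}
\label{sec:bulk}

Next we calculate the Lorentz force on the ions and dipoles of the
liquid. At distance $x$ from the center the radial velocity is
$u=R^2\dot R/x^2$. With the polar axis along $\vec B$, the motional
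field is
\begin{equation}
\vec e=\vec u\times\vec B=-uB\sin\theta\;\hat{\vec\phi}.
\end{equation}
The currents it drives close on circles, so no charge accumulates and
no electrostatic field appears. We allow conductivities $\sigma$ up to
1 S/m, the largest considered in~\cite{dwy}. The magnetic Reynolds
number is then below $10^{-7}$, and induction is negligible. Even at
$u=c$ the energy of a water dipole in the field $\vec e$ is below
$10^{-4}k_BT$, so the response is linear.

Each fluid element moves along a ray and sees a field of fixed
direction. Its polarization is $\epsilon_0\chi_e\bar{\vec e}$, where
$\chi_e=79$. The bar denotes Debye relaxation, that is, a normalized
average over roughly the preceding 10 ps of the element's history. A
neutral molecule with dipole moment $\vec d$ feels the net force
$\dot{\vec d}\times\vec B$. Adding the force on the conduction current,
we obtain the radial force density
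\begin{equation}
f=-B^2\sin^2\theta\,
\Bigl(\sigma u+\epsilon_0\chi_e\,\overline{Du/Dt}\Bigr).
\label{eq:force}
\end{equation}
Even in the collapse, the dipolar term cannot exceed
$\epsilon_0\chi_eB^2/\rho\approx3\times10^{-10}$ times the largest
inertial force the element has experienced.

To first order in this small force, only its angular average affects
the radius. Integrating the radial momentum equation from $R$ to
infinity adds to the far-field pressure a term $p_L$, equal to minus
the integral of that average. The mean of $\sin^2\theta$ is $2/3$, and
\begin{equation}
\int_R^\infty u\,dx=R\dot R,\qquad
\int_R^\infty\frac{Du}{Dt}\,dx=R\ddot R+\tfrac32\dot R^2\equiv I[R].
\end{equation}
On the microsecond scale of the expansion we may drop the bar. Then
\begin{equation}
p_L[R]=\kappa R\dot R+\alpha\rho I[R],\qquad
\kappa=\tfrac23\sigma B^2,\qquad
\alpha=\frac{2\epsilon_0\chi_eB^2}{3\rho}=1.9\times10^{-10}.
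\label{eq:pL}
\end{equation}
For any expansion with $R\le150\ \mu$m and $\dot R\le10$ m/s, driven by
a few atmospheres, this gives $p_L<0.5$ Pa.

Eq.~(\ref{eq:force}) includes the coupling invoked by
Yasui~\cite{yasui}, together with its relaxation loss. Its leading
effect is a minute added mass, like that of a single polarizable atom
in a field~\cite{wei}. Both integrands fall off as $x^{-2}$, so the
effect does not keep growing with the amount of liquid. We conclude
that the dipoles cannot imitate a significant rise in ambient pressure.

\section{Thresholds}
\label{sec:thresholds}

Write $\tilde\rho=(1+\alpha)\rho$ and $h(R)=G/R^3-2S/R$. With forcing
amplitude $P_a$, the equation of motion is now
\begin{equation}
E_B[R]\equiv\tilde\rho I[R]+\kappa R\dot R+4\eta\frac{\dot R}{R}-h(R)
=P_a\sin\omega t-P_0+\Pi .
\label{eq:RP}
\end{equation}
If we know only that $p_g\ge G/R^3$, the last equality becomes $\ge$.
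The magnetic terms are small, but the equation is strongly nonlinear.
We must still find out how far it can amplify them.

\subsection{Ordering of Bubble Motions}

The useful variable is $W=R\dot R$. Since $I[R]=\dot W+W^2/2R^2$,
Eq.~(\ref{eq:RP}) reads $\dot W=\Phi(t,R,W)$, where
\begin{equation}
\tilde\rho\,\Phi(t,X,w)=P_a\sin\omega t-P_0+\Pi+h(X)
-\frac{4\eta w}{X^2}-\kappa w-\frac{\tilde\rho w^2}{2X^2}.
\label{eq:Phi}
\end{equation}
Let $R(t)>0$ obey $\dot W\ge\Phi(t,R,W)$. Let $r(t)\ge0$ be a trial
motion, with $w=r\dot r$ continuously differentiable, such that
\begin{equation}
\dot w\le\Phi(t,X,w)\qquad\textrm{for every positive } X\ge r(t).
\label{eq:sub}
\end{equation}
We claim that \emph{if $R\ge r$ and $W\ge w$ initially, both
inequalities persist as long as Eq.~(\ref{eq:sub}) holds.}

The argument is the classical one for cooperative
systems~\cite{kamke}. With $(\cdot)_+$ denoting the positive part, put
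\begin{equation}
m=\tfrac12\omega\,(r^2-R^2)_+ +(w-W)_+ .
\end{equation}
Where the first term is positive, its derivative is
$\omega(w-W)\le\omega m$. Where the second is positive, take
$X=\max(r,R)$ in Eq.~(\ref{eq:sub}). The derivative of that term is
then at most $\Phi(t,X,w)-\Phi(t,R,W)$. On a closed time interval $R$
is bounded away from zero, so $\Phi$ is Lipschitz in these arguments.
Also $0\le X-R\le(r^2-R^2)_+/2R$. Hence $\dot m\le Lm$ almost
everywhere, for some constant $L$. Since $m$ starts at zero, Gronwall's
inequality keeps it zero. This proves the claim.

One case is especially simple. Beyond the Blake radius
$R_c=(3G/2S)^{1/2}$, the function $h$ is negative and increasing. We
call a motion with $r\ge R_c$ and $\dot r\ge0$ a \emph{free expansion}.
For such a motion, Eq.~(\ref{eq:Phi}) is increasing in $X\ge r$,
whatever the sign of the acoustic pressure. Condition (\ref{eq:sub})
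then reduces to
\begin{equation}
E_B[r]\le P_a\sin\omega t-P_0+\Pi .
\label{eq:free}
\end{equation}

\subsection{Direct Shift}
\label{sec:direct}

Our typical bubble has $R_c=16\ \mu$m, so it gains 85\% of its final
volume in free expansion. Fix a launch state, meaning an initial time,
a radius of at least $R_c$ and a nonnegative velocity. Let $P_*(B)$ be
the least amplitude that carries the bubble from this state to a given
radius by free expansion.

First let $r$ be a zero-field free expansion with amplitude $P$, and
let $\varepsilon=0.5$ Pa be our bound on $p_L[r]$. If
$\Pi\ge\varepsilon$, then
\begin{equation}
E_B[r]\le P\sin\omega t-P_0+\varepsilon
\le(P-\Pi+\varepsilon)\sin\omega t-P_0+\Pi ,
\label{eq:up}
\end{equation}
because the last two expressions differ by
$(\Pi-\varepsilon)(1-\sin\omega t)$. By Eq.~(\ref{eq:free}), a bubble
in the field with the same launch state and the weaker drive
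$P-\Pi+\varepsilon$ is at least as large as $r$ throughout.

Conversely, let $R$ be a free expansion in the field with amplitude
$P$. Set $\mu=P_0/(P_0-\Pi)\ge1$ and $\lambda^2=(1+\alpha)\mu$. Since
$0<-h(\lambda R)\le-h(R)$, the zero-field operator $E_0$ satisfies
\begin{equation}
E_0[\lambda R]=\mu\tilde\rho I[R]+4\eta\frac{\dot R}{R}-h(\lambda R)
\le\mu E_B[R]=\mu P\sin\omega t-P_0 .
\end{equation}
So a zero-field bubble with drive $\mu P$, launched with radius and
velocity multiplied by $\lambda$, is at least as large as $\lambda R$.
Here $\lambda<1.008$. Writing $P_*'(0)$ for the zero-field threshold
from this slightly magnified launch state, we have
\begin{equation}
\Bigl(1-\frac{\Pi}{P_0}\Bigr)P_*'(0)\;\le\;P_*(B)\;\le\;
P_*(0)-\Pi+\varepsilon .
\label{eq:shift}
\end{equation}

If $\Pi<\varepsilon$, the lower bound is unchanged. For the upper bound
take $\lambda^2=(P_0-\Pi)/(P_0-\varepsilon)\ge1$. The same properties of
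$h$, with the first inequality of Eq.~(\ref{eq:up}), give
\[
E_B[\lambda r]\le\lambda^2E_B[r]\le\lambda^2P\sin\omega t-P_0+\Pi .
\]
It then suffices to increase the drive and the launch state by about
five parts in $10^6$.

Thus, for a zero-field threshold of 1.2 atm and launch states matched
as described, the largest $\Pi$ \emph{lowers} the threshold by
0.014--0.017 atm. No value of $\Pi$ in Eq.~(\ref{eq:Pi}) raises it by
as much as $10^{-5}$ atm. The direct effect has the wrong sign and is
about sixty times too small.

\subsection{Ceiling on the Onset}
\label{sec:ceiling}

The field might still act indirectly, by changing the gas content or
the launch state. To limit this we construct trial motions that start
from zero radius, and so lie below every real bubble.

Choose an angle $0<a<\pi/2$ and define
\begin{equation}
F=\tfrac12P_a\,a\sin a,\qquad
\ell=\frac{a}{\omega}\sqrt{\frac{F}{\tilde\rho}},\qquad
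z=\frac{\omega t-\pi/2}{a}.
\end{equation}
Let $v$ be any speed with $v^2\ge2F/3\tilde\rho$. We require that
\begin{equation}
P_a\cos a\ge P_0-\Pi+P_c+2\kappa v\ell ,
\label{eq:acond}
\end{equation}
where
\begin{equation}
P_c=\max_{X>0}\Bigl[\frac{2S+4\eta v}{X}-\frac{G}{X^3}\Bigr]
=\frac{2\,(2S+4\eta v)^{3/2}}{\sqrt{27G}}
\end{equation}
is the Blake tension with an allowance for viscosity.

The function $\cos\psi+(\sin a/2a)\psi^2$ has derivative
$\psi\,(\sin a/a-\sin\psi/\psi)$, so its global minima are at
$\psi=\pm a$. Putting $\psi=az$ gives, at all times,
\begin{equation}
P_a(\sin\omega t-\cos a)\ge F\,(1-z^2).
\label{eq:parab}
\end{equation}
Now suppose that a trial motion satisfies
\begin{equation}
\tilde\rho I[r]\le F(1-z^2),\qquad \dot r\le v,\qquad r\le2\ell .
\label{eq:trial}
\end{equation}
For $X\ge r$ we have $w/X\le v$, $w\le2v\ell$ and
$w^2/X^2\le\dot r^2$. Eqs.~(\ref{eq:Phi}) and
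(\ref{eq:acond})--(\ref{eq:trial}) then give
\begin{equation}
\tilde\rho\,\Phi(t,X,w)\ge P_a(\sin\omega t-\cos a)
-\tfrac12\tilde\rho\dot r^2
\ge\tilde\rho I[r]-\tfrac12\tilde\rho\dot r^2=\tilde\rho\dot w .
\label{eq:verify}
\end{equation}
So Eq.~(\ref{eq:trial}) implies the ordering condition (\ref{eq:sub}).

We use two trial motions, $r=\ell y_1$ and $r=\ell y_2$. With $s=1+z$,
\begin{align}
y_1&=C_1\,s^{3/2}\Bigl(1-\frac{11s}{38}\Bigr)^{2/5}, &
C_1^2&=\frac{16}{33}\Bigl(\frac{8}{19}\Bigr)^{1/5}, &
0&\le s<\frac{38}{11},\\
y_2&=C_2\,z\Bigl(1-\frac{5z^2}{21}\Bigr)^{2/5}, &
C_2^2&=\frac23\Bigl(\frac{16}{21}\Bigr)^{1/5}, &
0&\le z<\sqrt{\frac{21}{5}} .
\end{align}
With primes denoting $d/dz$, we have
$\tilde\rho I[\ell y]=\frac25F\,y^{-1/2}(y^{5/2})''$. Each $y^{5/2}$ is
a sum of two powers, and differentiation gives
\begin{align}
\tilde\rho I[\ell y_1]&=F(1-z^2)\Bigl(\frac{16}{27-11z}\Bigr)^{1/5},\\
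\tilde\rho I[\ell y_2]&=F(1-z^2)\Bigl(\frac{16}{21-5z^2}\Bigr)^{1/5}.
\end{align}
In each case the last factor is below one where $1-z^2$ is positive and
above one where it is negative. This establishes the first condition in
Eq.~(\ref{eq:trial}).

For the second condition, note that $\dot r\to-\infty$ at the end of
either motion. At an interior maximum of $\dot r$ we have $\ddot r=0$,
so that $\frac32\tilde\rho\dot r^2\le F$. The initial speeds obey the
same limit, because $y_1'=0$ and $y_2'^2=C_2^2<2/3$ there. Finally,
$y_1$ peaks at $s=30/11$ with the value $1.5422\ldots$, and $y_2$ peaks
at $z^2=7/3$ with the value $0.8775\ldots$. This gives the third
condition.

Both motions start with $r=w=0$. A bubble that is not contracting at
$z=-1$ therefore stays above $\ell y_1$, whatever its radius at that
moment. Hence
\begin{equation}
R_{\max}\ge1.542\,\ell
=\frac{1.542}{\omega}\sqrt{\frac{P_a\,a^3\sin a}{2\tilde\rho}} .
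\label{eq:boundA}
\end{equation}
At $z=-1$ the tension has already passed the Blake value. The
hypothesis thus holds in the usual cycle, in which the afterbounces
have died out by then.

We can also remove this hypothesis. If $\dot R\ge0$ at $z=0$, the bubble
stays above $\ell y_2$. If $\dot R<0$ at $z=0$, we reverse time about
that instant. This leaves the forcing unchanged and reverses the signs
of the terms in $\eta$ and $\kappa$ in Eq.~(\ref{eq:Phi}). While
$w\ge0$ these changes only increase $\Phi$, so Eq.~(\ref{eq:verify})
still holds up to the maximum of $y_2$. Thus \emph{every} solution,
periodic or not, attains
\begin{equation}
R_{\max}\ge0.877\,\ell
\label{eq:boundB}
\end{equation}
within half a period of each peak of the tension.

Neither bound relies on the equation of motion during a fast collapse.
The ordering could first fail only at an instant when $W=w$. While the
trial motion grows, the wall speed at such an instant lies between $0$
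and $v$.

Table~\ref{tab:bounds} evaluates the bounds. We use $v=10$ m/s, which is
admissible for all its entries, and we drop the helpful term $-\Pi$.
Then $P_c=0.087$, 0.103, 0.258 and 0.613 atm for $R_0=4.5$, 4, 2 and
$1\ \mu$m. Since $P_c$ decreases with $G$, each row also applies to all
larger bubbles.

\begin{table}[ht]
\caption{Lower bounds on the maximum radius, valid for all $B\le20$ T.
Pressures are in atm and lengths in $\mu$m. The last four columns are
rounded down.}
\label{tab:bounds}
\begin{center}
\begin{tabular}{ccccccc}
\hline
$R_0\ge$ & $P_a$ & $P_a\cos a$ & $a$ & $\ell$ &
Eq.~(\ref{eq:boundA}) & Eq.~(\ref{eq:boundB})\\
\hline
4.5 & 1.36 & 1.09 & 0.641 & 19.7 & 30 & 17\\
4.5 & 1.60 & 1.09 & 0.821 & 34.4 & 53 & 30\\
4.5 & 2.20 & 1.09 & 1.052 & 63.8 & 98 & 55\\
4   & 2.20 & 1.11 & 1.041 & 62.6 & 96 & 54\\
2   & 2.20 & 1.26 & 0.960 & 54.0 & 83 & 47\\
1   & 2.20 & 1.62 & 0.743 & 33.4 & 51 & 29\\
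\hline
\end{tabular}
\end{center}
\end{table}

The typical bubble reaches $30\ \mu$m by 1.36 atm in the usual cycle,
and by 1.60 atm in any cycle at all. At the reported onset of 2.2 atm,
the usual cycle would give it more than thirty times the volume, and
hence the collapse energy, that it needs. Even if the field removed
98\% of its gas, reducing $R_0$ to $1\ \mu$m, it would grow beyond
$50\ \mu$m. No sensitivity in the collapse can postpone the onset so
far.

\subsection{Diffusive Stability}

The same trial motion restricts the whole range of stable emission. In
the standard limit of slow diffusion, a periodically oscillating bubble
keeps its gas content only if
$p_d=\avg{p_gR^4}/\avg{R^4}$, where the brackets denote time
averages~\cite{fyrillas,hlb}. As in~\cite{hlb} we use the isothermal
law (\ref{eq:gas}) in this average. H\"older's inequality,
$\avg{R}\le\avg{R^4}^{1/4}$, then gives
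$p_d\le G\avg{R^4}^{-3/4}$.

Under the hypothesis of Eq.~(\ref{eq:boundA}), $R\ge\ell y_1$ over a
phase interval of length $38a/11<2\pi$. In terms of Euler's beta
function,
\begin{equation}
\int_0^{38/11}y_1^4\,ds
=C_1^4\Bigl(\frac{38}{11}\Bigr)^7\,
\mathrm{B}\Bigl(7,\frac{13}{5}\Bigr)\approx6.76>2\pi .
\end{equation}
Hence $\avg{R^4}\ge a\ell^4$, and diffusive equilibrium requires
\begin{equation}
p_d\le\frac{G}{a^{3/4}\ell^3}.
\label{eq:diff}
\end{equation}

We apply this at 2.2 atm to the ranges $R_0=1$--2, 2--4 and
4--5~$\mu$m. For each range we take $G$ at the upper end, and $a$ and
$\ell$ from Table~\ref{tab:bounds} at the lower end. The limits on
$p_d$ are about $4.6$, $5.7$ and $6.4\times10^{-4}$ atm. Stable
sonoluminescence is normally studied at argon pressures of
$(1$--$4)\times10^{-3}$ atm, and shape instability limits $R_0$ to
about $5\ \mu$m~\cite{hlb}. By Section~\ref{sec:gas}, the field hardly
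changes $p_d$. In such water, therefore, no bubble with
$1\le R_0\le5\ \mu$m can follow the usual cycle in diffusive
equilibrium at 2.2 atm, with or without the field.

\section{Resonator}

\subsection{Damping of the Acoustic Mode}

These results suggest that the bubble never felt 2.2 atm. We therefore
ask whether the field can weaken the sound produced by a given drive.

Let the acoustic mode of the flask and its attachments have complex
velocity amplitude $\vec u$, and again write
$\vec e=\vec u\times\vec B$. The induced currents $\vec J$ add to its
energy decay rate the amount
\begin{equation}
\Gamma_B=\frac{\mathrm{Re}\int\vec J^*\cdot\vec e\,dV}
{\int\rho|\vec u|^2dV}.
\label{eq:gamma}
\end{equation}
Damping of this kind is long known in conductors~\cite{alpher}. To
leading order the mode keeps its shape. Since $\vec J$ is linear in
$\vec e$, the rate $\Gamma_B$ is then proportional to $B^2$.

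At resonance, the amplitude produced by a given driving force is
inversely proportional to the total decay rate $\omega/Q+\Gamma_B$,
where $Q$ is the zero-field quality factor. Suppose that the pressure
is inferred from the drive with a zero-field calibration. A threshold
whose true value is $P_a$ will then be recorded as
\begin{equation}
P_{\mathrm{app}}=P_a\Bigl(1+\frac{Q\,\Gamma_B}{\omega}\Bigr).
\label{eq:app}
\end{equation}
Both thresholds appear to rise, and both rise quadratically in $B$. A
shift from 1.2 to 2.2 atm needs $\Gamma_B\approx0.8\,\omega/Q$, which is
about 140 s$^{-1}$ for $Q=10^3$.

The water cannot supply this rate in a vessel of any shape. Let
$\hat\sigma$ be the complex conductivity, including polarization
currents, and put $\sigma_e=1/\mathrm{Re}(1/\hat\sigma)$. The heat
produced cannot exceed the work done, so
$\int|\vec J|^2/\sigma_e\le\mathrm{Re}\int\vec J^*\cdot\vec e$. The
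Cauchy--Schwarz inequality, used as in the bounds on optical absorption
of~\cite{miller}, now gives
\begin{equation}
\mathrm{Re}\int\vec J^*\cdot\vec e\,dV\le\int\sigma_e|\vec e|^2dV .
\end{equation}
For water $\sigma_e=\sigma+(\omega\epsilon_0\chi_e)^2/\sigma$. This is
at most about 1 S/m over the whole range from pure water to
$\sigma=1$ S/m. Water alone thus gives
$\Gamma_B\le\sigma_eB^2/\rho\approx0.4$ s$^{-1}$. Metals conduct some
$10^7$ times better, so a very small amount of metal may be enough.

\subsection{Transducer Electrodes}

A piezoelectric transducer always carries some metal, in its
electrodes. We calculate their effect in a solvable example. Take a
thin-walled spherical flask in its breathing mode, with pressure
$P_a\sin(kx)/kx$, wavenumber $k=\omega/c$ and radius $b=\pi/k=2.79$ cm.
The wall velocity has amplitude $u_w=P_a/\pi\rho c$. Equality of the
kinetic and compressional energies gives
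$\int\rho|\vec u|^2dV=2\pi\rho b^3u_w^2$.

Represent the electrodes by two polar caps that move with the wall.
Each has sheet conductance $\Sigma$ and extends to a chord distance $q$
from its pole. At chord distance $\xi$ we have $dA=2\pi\xi\,d\xi$ and
$\sin^2\theta=(\xi/b)^2(1-\xi^2/4b^2)$. The integral of $|\vec e|^2$
over both caps is therefore
\begin{equation}
\|\vec e\|^2=\frac{\pi q^4}{b^2}
\Bigl(1-\frac{q^2}{6b^2}\Bigr)B^2u_w^2 .
\end{equation}

The sheet current $\vec K$ is azimuthal, so again there is no
electrostatic field. Including self-induction,
\begin{equation}
\vec K=\Sigma\,(\vec e+i\omega\mathcal L\vec K),\qquad
\mathcal L\vec K(\vec x)=\frac{\mu_0}{4\pi}
\int\frac{\vec K(\vec x')\,dA'}{|\vec x-\vec x'|}.
\end{equation}
Since $\mathcal L$ is self-adjoint, we have
$\mathrm{Re}\int\vec K^*\cdot\vec e\,dA=\|\vec K\|^2/\Sigma$ and
$\Sigma^2\|\vec e\|^2=\|\vec K\|^2
+\omega^2\Sigma^2\|\mathcal L\vec K\|^2$. Eq.~(\ref{eq:gamma}) then
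yields
\begin{equation}
\frac{\Gamma_1}{1+(\omega\Sigma\|\mathcal L\|)^2}\le\Gamma_B\le\Gamma_1,
\qquad
\Gamma_1=\frac{\Sigma B^2q^4}{2\rho b^5}\Bigl(1-\frac{q^2}{6b^2}\Bigr).
\label{eq:caps}
\end{equation}

By Schur's test, $\|\mathcal L\|$ is at most $\mu_0/4\pi$ times the
largest value of $\int dA'/|\vec x-\vec x'|$. The cap containing
$\vec x$ contributes at most $2\pi q$, its value when $\vec x$ is at the
pole. The other cap contributes at most $\pi q^2/D$, where
$D=2b-q^2/b$ is the distance between the caps. Thus
$\|\mathcal L\|\le\frac12\mu_0q\,(1+q/2D)$.

Take $q=1$ cm and $\Sigma=600$ S, corresponding to $20\ \mu$m of silver
coating with conductivity $3\times10^7$ S/m. Then
$\omega\Sigma\|\mathcal L\|\le0.69$, and at 20 T the rate $\Gamma_B$
lies between 46 and 70 s$^{-1}$. A true threshold of 1.2 atm appears to
move by
\begin{equation}
P_{\mathrm{app}}-P_a\approx(0.3\ \textrm{to}\ 0.5)\ \textrm{atm}\times
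\frac{Q}{10^3}\Bigl(\frac{B}{20\ \textrm{T}}\Bigr)^2 .
\end{equation}
In this example about a tenth of a gram of silver gives the whole
reported shift for a $Q$ between 2000 and 3000. The coefficient for a
real cell will depend on how its metal parts are oriented and strained.

\section{Conclusion}

The liquid around a bubble responds to a field through a small drop in
ambient pressure, a weak drag and a minute added mass. Their direct
effect is to lower the onset of sonoluminescence by less than 0.02 atm
at 20 T. Indirect effects through the collapse and the gas content are
limited by Eqs.~(\ref{eq:boundA}), (\ref{eq:boundB}) and
(\ref{eq:diff}). For a spherical bubble of the usual size, neither a
sensitive parameter~\cite{dwy} nor the dipoles of water~\cite{yasui}
can move the onset by 1 atm.

Eddy currents in the resonator can produce an apparent shift of that
size, with the right sign and the right dependence on $B$. We have not
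shown that they did so in the experiment of Young et al. That depends
on the construction of the cell and on how its pressure was calibrated
in the field, and we do not have those details. If a pressure of 2.2
atm at onset were confirmed at the position of the bubble, our bounds
would instead point to a failure of the standard spherical model.

The question can be settled without a bubble. According to
Eq.~(\ref{eq:app}), the acoustic resonance should broaden in the field
by the same factor by which both thresholds appear to rise. With a
bubble present, the maximum radius at threshold should hardly change.
The effect should also survive in a nonpolar liquid, where the
mechanism of~\cite{yasui} predicts none, and it should weaken if the
metal parts are slotted to interrupt the currents.

\end{document}
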